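# String Thermalization on and off the Symmetry Axis of Static Spacetimes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine along which null rays a free string thermalizes as it falls towards the singularity of the Weyl $\gamma$ spacetime. On the symmetry axis, for every $\gamma>0$ and every initial state, the state of a string bit approaches a Gibbs state in trace norm, at a rate of optimal order. Its phase-space distribution factors into two thermal distributions with no auxiliary assumption. Apart from two borderline cases, we then classify all the other infalling rays for $\gamma\neq1$. The string thermalizes exactly when its ray ends at a pole of the singularity. On non-axial rays of this kind the distribution factors exactly when $\gamma>1/2$. On every other ray the string is drawn out into a needle whose profile records the initial state.

## I. Introduction

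The transverse size of a quantum string depends on the time resolution with which it is observed. Susskind noted that the redshift near a black hole horizon therefore makes an infalling string spread [1]. Mezhlumian, Peet and Thorlacius described the spreading as a diffusion of string bits and proposed it as a mechanism of thermalization [2]. Larsen and Nicolaidis obtained the spreading in the full Schwarzschild geometry [3].

Kuiroukidis, Papadopoulos and Paschalis asked whether the mechanism survives when the horizon is replaced by a singularity [4]. They considered a string on the axis of the Weyl $\gamma$ metric with $0<\gamma<1$. They found that the phase-space distribution factors into two thermal distributions, provided the product of the conjugate variables is set equal to $\hbar$. They expected thermalization to be difficult for $\gamma>1$, and they extended their conclusion to the vicinity of the axis by continuity. The noise correlators in both [2] and [4] are vacuum expectation values, so these works do not establish that an arbitrary initial state is forgotten.

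Off the axis the string feels tidal forces. Their effect on strings in singular plane waves is well known [5,6], and an inverse-square tidal field is typical of spherically symmetric power-law singularities [7]. Tidal excitation has also been proposed as a mechanism of trapping and scrambling in horizonless geometries [8,9], including one that resolves the $\gamma=2$ singularity [9]. Kodama and Hikida described the global structure of the $\gamma$ metric and constructed null geodesics that reach its singularity [10]. To our knowledge, it has not been determined when the coarse-grained string loses the memory of its state in such a field.

The purpose of this paper is to answer that question in the free-string approximation. We prove the factorization of [4] without its extra hypothesis, for all $\gamma>0$ and all initial states, and we strengthen it to convergence in trace norm. We then treat the non-axial rays. The extension by continuity turns out to fail throughout $0<\gamma<1$ and to hold for $\gamma>2$.

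Section II describes the infalling rays and their tidal fields. Section III states the main theorem and proves thermalization on the axis. Section IV identifies the thermal state and its Fokker-Planck equation. Section V treats the other rays, and Section VI discusses the scope of the results. The geometric proofs are in the Appendices.

## II. Null Rays of the Static Axisymmetric Spacetime

With $r=m(1+\cosh a)$, the $\gamma$ metric is

$$ds^2=F\left[-dt^2+P^2(da^2+d\theta^2)+Q^2d\phi^2\right],\qquad F=\tanh^{2\gamma}\frac a2=\Big(1-\frac{2m}{r}\Big)^{\gamma},\tag{1}$$

$$P=\frac mF\,\sinh^{\gamma^2}\!a\,\left(\sinh^2a+\sin^2\theta\right)^{(1-\gamma^2)/2},\qquad Q=\frac mF\,\sinh a\,\sin\theta .\tag{2}$$

It is Ricci flat, and $\gamma=1$ is the Schwarzschild solution. We call the set $a=0$, $0<\theta<\pi$ the *rod*, and its two ends the *poles*.

A null ray has an affine parameter $\lambda$, normalized by $F\,dt/d\lambda=1$, and a conserved angular momentum $\ell$. Let $\nu=(\nu_a,\nu_\theta,\nu_\phi)$ be its unit direction in the static orthonormal frame, and put $dl=d\lambda/(FP)$. Then $da/dl=\nu_a$, $d\theta/dl=\nu_\theta$ and $\nu_\phi=\ell/Q$. The geodesic equations are

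$$\frac{d(P\nu_i)}{dl}=P\left[(1-\nu_\phi^2)\,\partial_i\ln P+\nu_\phi^2\,\partial_i\ln Q\right],\qquad i=a,\theta .\tag{3}$$

Equivalently,

$$\frac{d\nu_a}{dl}=\nu_\theta^2\,\partial_a\ln P+\nu_\phi^2\,\partial_a\ln Q-\nu_a\nu_\theta\,\partial_\theta\ln P ,\tag{4}$$

together with the same equation with $a$ and $\theta$ exchanged.

A ray is *infalling* if $a\to0$ at its future end. For $\gamma<1/2$ this requires $\ell=0$, because $Q\to0$. The tidal matrix $A$ is the symmetric $2\times2$ matrix in the geodesic deviation equation $d^2X/d\lambda^2=AX$, written in a parallel transverse frame. It is traceless in vacuum.

Below, $C$ denotes a positive constant and $\epsilon$ a small positive exponent. We write $f\asymp g$ if $f/g$ lies between two positive constants.

**Classification of rays.** *Let $\gamma\ne1,2$, and let $\ell=0$ if $\gamma=1/2$. Every infalling ray ends at a finite value of $\lambda$ and at a definite angle $\theta_0$. Let $s$ be the affine distance that remains. The ray is of one of three kinds.*

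*An **axial ray** lies on the axis. For these rays, and for every $\gamma>0$,*

$$A=0,\qquad s=r-2m .\tag{5}$$

*A **polar ray** is non-axial and has $\theta_0\in\{0,\pi\}$. It satisfies*

$$\|A\|=O(s^{\epsilon-2}),\qquad F\asymp s^\gamma .\tag{6}$$

*If $\gamma<1$, there is a constant $A_0>0$ such that*

$$A=(A_0+o(1))\,s^{\gamma-2}\,\mathrm{diag}(1,-1).\tag{7}$$

*A **rod ray** has $0<\theta_0<\pi$. In a suitable parallel frame it satisfies*

$$s^2A=\beta\,\mathrm{diag}(1,-1)+O(s^\epsilon),\qquad \beta=\frac{\gamma\,|1-\gamma^2|}{(1+\gamma^2)^2},\qquad F\asymp s^{2\gamma/(1+\gamma^2)} .\tag{8}$$

*All three kinds exist. For $\gamma<2$ there are rod rays with initial data arbitrarily close to those of an axial ray. For $\gamma>2$ all rays sufficiently close to an axial ray are axial or polar.*

The proof occupies Appendices I–III. The inverse-square law (8) is what [7] and the Levi-Civita geometry [11] lead one to expect. Here it is established, with an error bound, for every rod ray of the full metric.

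## III. String Thermalization on the Symmetry Axis

We consider a closed string of energy $E$ whose centre follows an infalling ray. To first order about the ray, and exactly in its Penrose limit, the transverse coordinates obey [5,12]

$$\left(\partial_\lambda^2-\omega^2\partial_\sigma^2\right)X=AX,\qquad \omega=\frac1{\alpha'E}.\tag{9}$$

This equation defines our model. On the axis it is the free wave equation used in [2,4].

Fix a starting point $s_0$, and put $k_n=n\omega$, $e_{n1}=\cos n\sigma$ and $e_{n2}=\sin n\sigma$. Omitting the centre of mass,

$$X=\sum_{n\ge1}\sum_{j=1,2}\sqrt{\frac{\alpha'}n}\;e_{nj}(\sigma)\left[Y_n(s)\,c_{nj}+\text{H.c.}\right].\tag{10}$$

Each $c_{nj}$ is a pair of annihilation operators, one for each transverse direction. The $2\times2$ matrices $Y_n$ satisfy

$$Y_n''=(A-k_n^2)Y_n,\qquad Y_n(s_0)=1,\quad Y_n'(s_0)=ik_n ,\tag{11}$$

where a prime denotes $d/ds$. The initial state is an arbitrary density matrix $\rho$ on the Fock space of these oscillators. The level operator is $H=\sum n\,c_{nj}^\dagger c_{nj}$.

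Mode $n$ has frequency $k_nF$ with respect to $t$. As in [1–3], an observer with frequency resolution $\Omega$ therefore retains the modes below

$$N=\frac{\Omega}{\omega F}.\tag{12}$$

Let $W$ be a $C^1$ filter with $0\le W\le1$, equal to $1$ near $0$ and vanishing on $[1,\infty)$. Fix $\sigma$. The position $x$ and velocity $v$ of a *string bit* are obtained by inserting $W(n/N)$ in the mode sums for $X$ and $\partial_tX=-FX'$. We write $\hat x^i,\hat v^i$ for their components divided by their vacuum standard deviations.

Define

$$\Delta(\rho,s)=\sup_{\|O\|\le1}\big|\mathrm{Tr}\,\rho O-\langle0|O|0\rangle\big| ,\tag{13}$$

where $O$ ranges over the von Neumann algebra generated by $x$ and $v$. This is the trace-norm distance between the state of the bit and the state it would have if the string had started in the vacuum.

We say that the string **thermalizes** if $\Delta(\rho,s)\to0$ as $s\to0$, for every $\rho$. We say that its distribution **factors** if, for every $\rho$,

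$$\mathrm{Tr}\,\rho\,e^{i(\xi\cdot\hat x+\xi'\cdot\hat v)}\longrightarrow e^{-|\xi|^2/2}\,e^{-|\xi'|^2/2}.\tag{14}$$

The left side is the Fourier transform of the Wigner distribution of the bit.

**Theorem.**

*(a) On an axial ray, for every $\gamma>0$, the string thermalizes and its distribution factors. The bit approaches the Gibbs state whose Wigner distribution is (19), and*

$$\Delta(\rho,s)\le\Big(\frac{2\pi}{\sqrt6}+o(1)\Big)\sqrt{\frac{\mathrm{Tr}\,\rho H}{\ln N}}\,.\tag{15}$$

*The $o(1)$ is independent of $\rho$, and the power of $\ln N$ is optimal.*

*Now let $\gamma\neq1,2$, with $\ell=0$ if $\gamma=1/2$.*

*(b) On a polar ray the string thermalizes. Its distribution factors if and only if $\gamma>1/2$.*

*(c) On a rod ray the string does not thermalize and its distribution does not factor.*

We first derive a bound that holds on any ray. Each component of $x$ or $v$ has the form $c(f)+c(f)^\dagger$, where $c(f)$ is a linear combination of annihilation operators with coefficient vector $f$. Its vacuum variance is $\|f\|^2$. Let $V$ be the complex span of the four coefficient vectors, let $\hat n$ denote multiplication by the mode number, and set

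$$\eta=\sup\left\{\|\hat n^{-1/2}f\|:\ f\in V,\ \|f\|=1\right\}.$$

The orthogonal projector onto $V$ satisfies $\|\hat n^{-1/2}\Pi_V\hat n^{-1/2}\|=\eta^2$, and hence $\Pi_V\le\eta^2\hat n$. After second quantization, the number of quanta in $V$ is at most $\eta^2H$.

The Fock space is the tensor product of the Fock spaces over $V$ and $V^\perp$, and every $O$ in (13) acts on the first factor. The reduced state $\rho_V$ on that factor satisfies $1-\langle0|\rho_V|0\rangle\le\eta^2\,\mathrm{Tr}\,\rho H$. The Fuchs–van de Graaf inequality [13] states that $\|\rho_V-|0\rangle\langle0|\|_1\le2\sqrt{1-\langle0|\rho_V|0\rangle}$. Therefore

$$\Delta(\rho,s)\le2\eta\sqrt{\mathrm{Tr}\,\rho H}.\tag{16}$$

States with finite $\mathrm{Tr}\,\rho H$ are dense in trace norm, so *the string thermalizes whenever $\eta\to0$*. The mechanism resembles the local relaxation of harmonic lattices [14]: the observed variables spread over so many modes that no fixed excitation affects them.

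On the axis, (5) gives $Y_n=e^{ik_n(s-s_0)}$. Let $f^i$ and $g^i$ be the coefficient vectors of $x^i$ and $v^i$. Different values of $i$ involve different oscillators. With $W_n=W(n/N)$,

$$\Sigma_x\equiv\|f^i\|^2=\alpha'\sum_n\frac{W_n^2}{n}=\alpha'\ln N+O(1),\qquad 
\Sigma_v\equiv\|g^i\|^2=\frac{\alpha'\Omega^2}{N^2}\sum_n nW_n^2\to\alpha'\Omega^2\!\int_0^1\! yW^2dy ,\tag{17}$$

$$\langle f^i,g^i\rangle=-\frac{i\alpha'\Omega}{N}\sum_nW_n^2=O(1).\tag{18}$$

The Gram matrix of the four normalized vectors therefore tends to the identity. Moreover,

$$\frac{\|\hat n^{-1/2}f^i\|^2}{\|f^i\|^2}=\frac{\pi^2/6+o(1)}{\ln N},\qquad \frac{\|\hat n^{-1/2}g^i\|^2}{\|g^i\|^2}=O(N^{-1}).$$

Thus $\eta^2=(\pi^2/6+o(1))/\ln N$, and (16) gives (15).

A suitable coherent state of the $n=1$ oscillators shifts the Gaussian law of $x^1$ by an amount that tends to a non-zero constant. The variance is $\Sigma_x$, so this state has $\Delta\ge C^{-1}(\ln N)^{-1/2}$. The power in (15) is therefore optimal.

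## IV. The Thermal State and the Fokker-Planck Equation

The overlap (18) is purely imaginary, so the symmetrized vacuum correlation of $x$ and $v$ vanishes. The vacuum Wigner distribution of the bit is then exactly

$$\Phi_0(x,v)=\frac{e^{-|x|^2/2\Sigma_x}}{2\pi\Sigma_x}\cdot\frac{e^{-|v|^2/2\Sigma_v}}{2\pi\Sigma_v}.\tag{19}$$

The exponential in (14) is one of the operators allowed in (13). Hence (14) holds for every $\rho$.

The commutator is $[x^i,v^j]=i\hbar_N\delta^{ij}$, where $\hbar_N=2\alpha'\Omega N^{-1}\sum W_n^2$ tends to a positive constant. Eq. (19) is the Wigner function of the Gibbs state of an oscillator with Hamiltonian proportional to $|x|^2/\Sigma_x+|v|^2/\Sigma_v$. Its mean occupation number per direction is

$$\bar n=\frac{\sqrt{\Sigma_x\Sigma_v}}{\hbar_N}-\frac12\asymp\sqrt{\ln N}.\tag{20}$$

This completes part (a). No relation between $x$ and $v$ had to be imposed. In fact their uncertainty product diverges, and the bit becomes classical.

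Differentiating (19) gives the Fokker-Planck equation

$$\partial_t\Phi_0=D_x\nabla_x^2\Phi_0+D_v\nabla_v^2\Phi_0,\qquad D_x=\tfrac12\frac{d\Sigma_x}{dt},\quad D_v=\tfrac12\frac{d\Sigma_v}{dt}.\tag{21}$$

Treating the sums as Riemann sums, we find $d\Sigma_x/d\ln N\to\alpha'$ and $d\Sigma_v/d\ln N\to0$. Since $dr/dt=-F$ on the axis, $d\ln N/dt=dF/dr$. It follows that

$$D_x=\alpha'\kappa\,(1+o(1)),\qquad D_v=o(\kappa),\qquad \kappa=\frac12\frac{dF}{dr}=\frac{\gamma m}{r^2}\Big(1-\frac{2m}r\Big)^{\gamma-1}.\tag{22}$$

The diffusion coefficient is thus $\alpha'$ times the local surface gravity. Integrating $dt=-ds/F$ gives

$$\Sigma_x\simeq\alpha'\times\begin{cases}\dfrac{\gamma}{1-\gamma}\ln\dfrac1{t_0-t},&\gamma<1,\\[2mm] t/2m,&\gamma=1,\\[1mm] \dfrac{\gamma}{\gamma-1}\ln t,&\gamma>1,\end{cases}\tag{23}$$

where $t_0$ is the time of arrival. The middle line is the linear law of [1,2]. The last line shows that a vanishing surface gravity slows the spreading but does not stop it.

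For $\gamma<1$ the coefficient (22) diverges, whereas that of [4] tends to zero. The cutoff in [4] is inversely proportional to a light-cone time that does not vanish at the singularity, so it stays finite. The cutoff (12) follows the redshift.

## V. String Thermalization off the Symmetry Axis

We prove two criteria that depend only on $A$ and $N$, and so apply beyond the $\gamma$ metric.

### Weak tidal fields

Suppose that $N\to\infty$ and

$$\int_0^{s_0}s\,\|A\|\,ds<\infty .\tag{24}$$

An integral of this type is familiar from the study of the strength of singularities [15]. We show that (24) implies thermalization.

Choose $s_1$ so that $\int_0^{s_1}s\|A\|ds\le1/4$, and let $y$ solve

$$y(s)=1+\int_s^{s_1}(s'-s)\,A(s')\,y(s')\,ds' .$$

Then $y''=Ay$ and $\|y-1\|\le e^{1/4}-1<1/2$, and $y$ has an invertible limit at $s=0$. The matrix $B=y'y^{-1}$ satisfies

$$B'=A-B^2,\qquad B(s)=-\Big(\int_s^{s_1}Ay\,ds'\Big)\,y(s)^{-1}.\tag{25}$$

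By (24) and Fubini's theorem, $\|B\|$ is integrable on $(0,s_1)$.

Put $Z_n=(Y_n'-BY_n)/k_n$. Eq. (11) becomes

$$Y_n'=k_nZ_n+BY_n,\qquad Z_n'=-k_nY_n-BZ_n .\tag{26}$$

This is a rotation perturbed by an integrable term that does not depend on $n$. By Gronwall's inequality,

$$\delta_n=\sup_{0<s\le s_1}\left(\|Y_n-e^{ik_n(s-s_0)}\|+\|Z_n-ie^{ik_n(s-s_0)}\|\right)$$

is finite for each $n$.

To see that $\delta_n\to0$, fix $s_2<s_1$. Since $A$ is bounded on $[s_2,s_0]$, both differences are $O(1/k_n)$ on $[s_2,s_1]$. On $(0,s_2]$, Eq. (26) adds at most $C\int_0^{s_2}\|B\|ds$, uniformly in $n$. Now let $n\to\infty$ and then $s_2\to0$.

Introduce the velocity relative to the tidal flow,

$$\tilde v=v+FBx ,\tag{27}$$

whose mode functions are $-Fk_nZ_n$. The pair $(x,\tilde v)$ generates the same algebra as $(x,v)$. Its coefficient vectors differ from the free ones of Section III by relative amounts $o(1)$, because

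$$\sum_{n\le N}\frac{\delta_n^2}{n}=o(\ln N),\qquad \sum_{n\le N}n\,\delta_n^2=o(N^2).$$

Their normalized Gram matrix therefore tends to the identity. Since $\|\hat n^{-1/2}\|\le1$, we also have $\eta\to0$. Hence the string thermalizes, and (14) holds for the pair $(x,\tilde v)$.

The standard deviations of $\tilde v$ and $x$ are of order $FN$ and $\sqrt{\ln N}$. By (27), the distribution of $(x,v)$ also factors if

$$\|B\|\,\sqrt{\ln N}=o(N).\tag{28}$$

If instead $B$ is diagonal and $|B_{ii}|\sqrt{\ln N}/N\to\infty$, the term $FBx$ dominates $v^i$. The correlation coefficient of $x^i$ and $v^i$ then tends to $\pm1$, and (14) fails.

Polar rays satisfy (24) by (6), and they have $N\asymp s^{-\gamma}$. For $\gamma>1$, Eq. (25) gives $\|B\|=O(s^{\epsilon-1})$, so (28) holds. For $\gamma<1$, Eqs. (7) and (25) show that $B$ is diagonal, with $|B_{ii}|\asymp s^{\gamma-1}$. Therefore

$$\frac{|B_{ii}|\sqrt{\ln N}}{N}\asymp s^{2\gamma-1}\sqrt{\ln(1/s)} .\tag{29}$$

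This tends to zero for $\gamma>1/2$ and to infinity for $\gamma\le1/2$, which proves part (b).

For $\gamma=1$ the matrix $A$ is bounded along every ray that crosses the horizon. Both conclusions therefore hold for all such rays in the Schwarzschild spacetime.

### Inverse-square tidal fields

Suppose now that $s^2A=\beta\,\mathrm{diag}(1,-1)+O(s^\epsilon)$ with $\beta>0$, and that $N\to\infty$ with $N=O(1/s)$. Rod rays satisfy these conditions by (8). Define $b>0$ by $b(b+1)=\beta$. For rod rays,

$$b=\frac{\gamma(1-\gamma)}{1+\gamma^2}\quad(\gamma<1),\qquad b=\frac{\gamma-1}{1+\gamma^2}\quad(\gamma>1).\tag{30}$$

Power-law stretching of individual modes in such a field is known [6]. What we need is control of the sum over modes.

Let $\bar s_n=\min(s_0,1/k_n)$. On $[\bar s_n,s_0]$ we have $k_n^{-1}\int\|A\|ds\le C$. Gronwall's inequality gives $\|Y_n\|+\|Y_n'\|/k_n\le C$ there, uniformly in $n$.

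For $s\le\bar s_n$ put $\tau=-\ln s$, so that

$$\partial_\tau^2Y_n+\partial_\tau Y_n=s^2(A-k_n^2)\,Y_n .$$

The pair $U=(Y_n,\partial_\tau Y_n)$ satisfies $\partial_\tau U=(M+\mathcal R)U$. Here $M$ is constant and $\|\mathcal R\|\le Cs^\epsilon+k_n^2s^2$, so $\int\|\mathcal R\|d\tau$ is bounded uniformly in $n$.

The eigenvalues $p$ of $M$ solve $p(p+1)=\pm\beta$. One of them is $b$, and the other three have negative real part. Thus $e^{(M-b)\tau}$ is bounded for $\tau\ge0$ and tends to a rank-one projector $\Pi$. Apply Gronwall's inequality to

$$e^{-b\tau}U(\tau)=e^{(M-b)(\tau-\tau_1)}e^{-b\tau_1}U(\tau_1)+\int_{\tau_1}^\tau e^{(M-b)(\tau-\tau')}\,\mathcal R\,e^{-b\tau'}U\,d\tau' ,\tag{31}$$

with $\tau_1=-\ln\bar s_n$. Combined with the bound on $[\bar s_n,s_0]$, this gives

$$s^b\left(\|Y_n\|+s\|Y_n'\|\right)\le Cn^{-b}\qquad(n\le N).\tag{32}$$

Dominated convergence in (31) gives, for each $n$,

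$$s^bY_n\to\binom{z_n}{0},\qquad -s^{b+1}Y_n'\to b\binom{z_n}{0},\tag{33}$$

where $z_n$ is a complex row vector.

No $z_n$ vanishes. Indeed, start (31) at a very large $\tau_1$, from a real vector in the range of $\Pi$. The integral term is then small, so this solution has a non-zero limit. By (11), it is a linear combination of the real and imaginary parts of the columns of $Y_n$.

Since $\sum n^{-1-2b}<\infty$, Eqs. (32) and (33) allow the limit to be taken inside the mode sums. In the norm of the coefficient vectors,

$$s^bx^1\to\Xi(\sigma),\qquad \frac{s^{b+1}}{bF}\,v^1\to\Xi(\sigma),\qquad s^bx^2\to0,\tag{34}$$

where

$$\Xi(\sigma)=\sum_{n,j}\sqrt{\frac{\alpha'}n}\,e_{nj}(\sigma)\left[z_nc_{nj}+\text{H.c.}\right].\tag{35}$$

The string becomes a needle of length of order $s^{-b}$. The Fourier coefficients of its profile $\Xi$ are quadratures of the initial oscillators, one for each $(n,j)$.

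Norm convergence of coefficient vectors implies strong convergence of the corresponding exponentials. In any state, the law of $s^bx^1$ therefore converges to the law of $\Xi$ *in that state*. Coherent states shift this law by arbitrary amounts, so $\liminf\Delta$ can be as close as we wish to its maximum value $2$.

Level matching does not remove the effect. A state with one left-moving and one right-moving $n=1$ quantum, suitably polarized, has a larger $\langle\Xi^2\rangle$ than the vacuum, and hence a different law.

Finally, (34) shows that $\hat x^1-\hat v^1\to0$, which contradicts (14). This proves part (c).

## VI. Discussion

Under the hypotheses of the Theorem, the outcome is as follows.

| Ray | Bit forgets the initial state | Distribution factors |
|---|---|---|
| axial, any $\gamma>0$ | yes | yes |
| polar, $\gamma>1/2$ | yes | yes |
| polar, $\gamma\le1/2$ | yes | no |
| rod | no | no |

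An infinite redshift is not sufficient for thermalization. It is present on every infalling ray, but on rod rays the tidal field amplifies the lowest modes faster than newly resolved modes can mask them.

For $\gamma<2$, $\gamma\ne1$, an arbitrarily small displacement turns an axial ray into a rod ray. In the range $0<\gamma<1$ studied in [4], axial thermalization is therefore unstable and cannot protect information from the naked singularity in general. For $\gamma>2$ it is stable. This agrees with the finding that the poles are degenerate horizons for $\gamma=3$ and $\gamma\ge4$ [10].

The distinction between thermalizing and non-thermalizing rays does not depend on the precise cutoff. If (12) is replaced by $N\propto1/s$, the same proofs apply, and the only change in the Theorem is that the distribution factors on all polar rays.

The results have the following limits.

- They are statements about Eq. (9). Interactions, back-reaction and higher orders in the string size are neglected, so the limit $s\to0$ is taken after the Penrose limit.
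- They concern one bit at one time. The whole string evolves unitarily, and (20) is not a Hawking temperature.
- The filter acts on instantaneous frequency. This is an idealization when the fall lasts a finite time $t$.
- We have not treated the non-axial rays for $\gamma=2$, or the rays with $\ell\ne0$ for $\gamma=1/2$.

## Appendix I

We compute the tidal matrix. Let $\mathcal E_{ij}=F^{-3/2}D_iD_j\sqrt F$, where $D$ is the spatial covariant derivative. In the orthonormal frame of a static vacuum metric, $\mathcal E$ is traceless and

$$R_{0i0j}=F\mathcal E_{ij},\qquad R_{0ijk}=0,\qquad R_{ijkl}=-F\varepsilon_{ijp}\varepsilon_{klq}\mathcal E_{pq}.$$

The tangent to the ray is $F^{-1/2}(e_0+\nu)$. For spatial unit vectors $e_1,e_2$ orthogonal to $\nu$ and to each other,

$$A_{11}=-A_{22}=\mathcal E_{22}-\mathcal E_{11},\qquad A_{12}=-2\mathcal E_{12}.\tag{36}$$

On the axis, rotational symmetry gives $A=0$. There $g_{rr}=1/F$, so $dr/d\lambda=-1$. This proves (5).

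Put $G=\sqrt F\,P$, $S=\sqrt F\,Q$ and $K=\gamma/(F^2P^2\sinh a)$. Since $\partial_a\ln\sqrt F=\gamma/\sinh a$, the non-zero components are

$$\mathcal E_{\theta\theta}=K\partial_a\ln G,\quad \mathcal E_{\phi\phi}=K\partial_a\ln S,\quad \mathcal E_{a\theta}=-K\partial_\theta\ln G,\quad \mathcal E_{aa}=-\mathcal E_{\theta\theta}-\mathcal E_{\phi\phi}.\tag{37}$$

Near an interior point of the rod, $G$ and $S$ equal $a^{\gamma^2-\gamma}$ and $a^{1-\gamma}$ times smooth positive functions of $(a^2,\theta)$. In the order $(a,\theta,\phi)$,

$$(aFP)^2\,\mathcal E=\gamma(\gamma-1)\,\mathrm{diag}(1-\gamma,\ \gamma,\ -1)+O(a).\tag{38}$$

Near the pole $\theta=0$, write $a=R\cos\psi$ and $\theta=R\sin\psi$. For small $R$ and $\psi$,

$$(aFP)^2\,\mathcal E=\gamma(1-\gamma)\,\mathrm{diag}(-2,1,1)+O(\psi+R^2).\tag{39}$$

We also need two exact consequences of (2) and (37):

$$\mathcal E_{\theta\theta}-\mathcal E_{\phi\phi}=-\frac{K(1-\gamma^2)\coth a\,\sin^2\theta}{\sinh^2a+\sin^2\theta},\qquad 
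\mathcal E_{a\theta}=-\frac{K(1-\gamma^2)\sin\theta\cos\theta}{\sinh^2a+\sin^2\theta}.\tag{40}$$

## Appendix II

We treat infalling rays for which $\theta$ has an accumulation point $\theta_0\in(0,\pi)$. Put $\mu=\gamma(2-\gamma)$. Our assumptions give $\mu\neq0$ and $\mu<1$.

Fix a closed interval $I\subset(0,\pi)$ with $\theta_0$ in its interior. For $\theta\in I$ and small $a$,

$$P\asymp a^{-\mu},\qquad Q\asymp a^{1-2\gamma},\qquad \partial_a\ln P=-\frac\mu a+O(a),\qquad \partial_a\ln Q=O(1/a),$$

and the $\theta$-derivatives of $\ln P$ and $\ln Q$ are bounded. Either $\ell=0$ or $\gamma>1/2$, so $\nu_\phi=O(a^\epsilon)$.

*The ray has an endpoint.* In the band $|\nu_a|\le1/2$ we have $\nu_\theta^2\ge1/2$, and (4) gives

$$a\,\frac{d\nu_a}{dl}=-\mu\nu_\theta^2+o(1).$$

So $\nu_a$ can cross this band in one direction only. While $a\le a_1$, the crossing takes a length $O(a_1)$ in $l$. Outside the band, $|da/dl|\ge1/2$.

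A stretch of the ray with $\theta\in I$ and $a\le a_1$ thus has at most three phases, of total length $O(a_1)$. Since $|d\theta/dl|\le1$, the ray eventually stays in $I$, and $\theta\to\theta_0$. Inside the band $|d\ln a/dl|\le C|d\nu_a/dl|$, so $a$ cannot reach zero there. Hence $\nu_a<-1/2$ near the end, and $\theta-\theta_0=O(a)$.

*The ray arrives normally.* Eq. (3) now gives $d(P\nu_\theta)/da=O(a^{-\mu})$, which is integrable. Thus $\nu_\theta=p_0/P+O(a)$ for some constant $p_0$. If $\mu>0$ this is $O(a^\mu)$. If $\mu<0$, the bound $|\nu_\theta|\le1$ forces $p_0=0$. In both cases $\nu=-e_a+O(a^\epsilon)$. Since $FP\asymp a^{\gamma^2}$,

$$s=\int_0^a\frac{FP}{|\nu_a|}\,da=\frac{aFP}{1+\gamma^2}\,(1+O(a^\epsilon))\asymp a^{1+\gamma^2}.\tag{41}$$

*The transverse frame converges.* Transport of transverse directions along a null ray is conformally invariant. The frame is therefore parallel in the metric $P^2(da^2+d\theta^2)+Q^2d\phi^2$, whose connection forms are, up to sign,

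$$\partial_a\ln P\,d\theta-\partial_\theta\ln P\,da,\qquad P^{-1}\partial_aQ\,d\phi,\qquad P^{-1}\partial_\theta Q\,d\phi .$$

Along the ray $Q\,d\phi/P=\nu_\phi\,dl$, so each form is $O(a^{\epsilon-1})\,da$. The components of the frame converge with error $O(a^\epsilon)$. After a constant rotation the limit is $(e_\theta,e_\phi)$.

Eqs. (36), (38) and (41) now give

$$s^2A=\frac{\gamma(1-\gamma^2)}{(1+\gamma^2)^2}\,\mathrm{diag}(1,-1)+O(s^\epsilon).$$

Exchanging the two axes when $\gamma>1$, and using $F\asymp a^{2\gamma}$, we obtain (8). The radial ray in the equatorial plane is a rod ray for every $\gamma$.

## Appendix III

Every remaining infalling ray has $\theta\to0$ or $\theta\to\pi$. By symmetry we take $\theta\to0$, and we assume that the ray is not axial. We blow up the pole, as is done for collisions in celestial mechanics [16].

Use the variables $(R,\psi)$ of Appendix I, and put $w=-\ln R$, $\mathcal P=RP$ and $q=2(\gamma-1)$. Up to additive constants,

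$$\ln\mathcal P=qw-\mu\ln\cos\psi+O(R^2),\qquad \ln Q=qw+(1-2\gamma)\ln\cos\psi+\ln\sin\psi+O(R^2).\tag{42}$$

The remainders are smooth in $(R^2,\psi)$ for $|\psi|\le\pi/2$, and even in $\psi$.

Eqs. (3) and (4) hold with $(a,\theta,P,l)$ replaced by $(w,\psi,\mathcal P,\zeta)$, where $d\zeta=dl/R$. A dot will denote $d/d\zeta$. Since $w\to\infty$ and $|\dot w|\le1$, we have $\zeta\to\infty$.

We first show that $\psi\to0$ and $\nu_w\to1$. We use the fact that a function with bounded derivative and convergent integral tends to zero.

*The case $\gamma<2$.* For small $R$, Eq. (42) gives $\partial_\psi\ln\mathcal P\ge C^{-1}\psi$. Also, either $\ell=0$, or $\gamma>1/2$ and $\partial_\psi\ln Q\ge C^{-1}$. Eq. (4) then yields

$$\dot\nu_\psi\ge C^{-1}\left(\psi\,\nu_w^2+\nu_\phi^2\right)-C|\nu_\psi| .\tag{43}$$

Suppose that $\psi>0$ and $\nu_\psi\ge0$ at some late time. By (43), $\nu_\psi$ becomes and remains larger than a positive constant. Then $\psi$ reaches $\pi/2$ at finite $\zeta$, so the ray ends on the rod, contrary to assumption. A ray that crosses the axis enters this situation as well.

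Hence $\psi>0$ and $\nu_\psi<0$ at all late times, and $\int|\nu_\psi|\,d\zeta<\infty$. Integrating (43) gives $\int(\psi\nu_w^2+\nu_\phi^2)\,d\zeta<\infty$. It follows that $\psi\to0$ and $\int(1-\nu_w^2)\,d\zeta<\infty$. Since $\dot\nu_w$ is bounded and $w\to\infty$, we obtain $\nu_w\to1$.

*The case $\gamma>2$.* Now $q>0$ and $\mu<0$. By (3), the derivative of $\mathcal P\nu_w$ is $\mathcal P(q+O(R^2))>0$, so $\nu_w>0$ at late times. Put

$$\Lambda=\mathcal P\nu_w\,e^{-qw-C_1R^2}\asymp\nu_w\cos^{|\mu|}\psi .$$

For a sufficiently large constant $C_1$ and small $R$,

$$\dot\Lambda\ge\tfrac12\,q\,\Lambda\,(1-\nu_w^2).$$

Thus $\Lambda$ is increasing and bounded. Therefore $\cos\psi$ stays away from zero and $\int(1-\nu_w^2)\,d\zeta<\infty$, which again gives $\nu_w\to1$.

The axis is regular, so the equations are smooth in the variable $\boldsymbol\psi=\psi(\cos\phi,\sin\phi)$. We have $\dot{\boldsymbol\psi}\to0$, and $\ddot{\boldsymbol\psi}$ has bounded derivative, so $\ddot{\boldsymbol\psi}\to0$. But $|\ddot{\boldsymbol\psi}|=|\mu|\tan\psi+o(1)$, and hence $\psi\to0$.

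*The rate of approach.* Take $w$ as the independent variable. The quantities $(R,\boldsymbol\psi,\boldsymbol\psi_w)$ obey a smooth autonomous system, and the ray tends to its fixed point at the origin. The set $\boldsymbol\psi=\boldsymbol\psi_w=0$ is invariant and represents the axial ray. By (42), the linearized system is

$$R_w=-R,\qquad \boldsymbol\psi_{ww}+q\,\boldsymbol\psi_w-\mu\,\boldsymbol\psi=0 .\tag{44}$$

Its exponents are $-1$, $-\gamma$ and $2-\gamma$, none of which is zero. By the stable manifold theorem [17] the convergence is exponential, so $\psi+|\nu+e_a|=O(R^\epsilon)$.

Along the ray $FP\simeq ma$. Therefore $s\simeq ma^2/2$, $aFP\simeq2s$ and $F\asymp s^\gamma$. Eqs. (36) and (39) now give (6).

The stable manifold contains non-axial rays, because of the exponent $-\gamma$. For $\gamma>2$ it contains a whole neighbourhood of the axial ray.

For $\gamma<2$ the fixed point is a saddle. Take rays with $\ell=0$ that lie off the stable manifold and approach the axial ray. They leave a fixed small neighbourhood of the saddle along its unstable direction, at arbitrarily small $R$, with $\psi$ bounded below and $\nu_\psi>0$. By (43) they reach the rod within a bounded interval of $\zeta$. This proves the last assertions of the classification.

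*The case $\gamma<1$.* Here $Q\to0$ along a polar ray, so $\ell=0$. The ray lies in a meridian plane, and by reflection symmetry $e_\phi$ is a parallel transverse vector and $A$ is diagonal.

The equation for $\psi$ can be written as a linear equation whose coefficients tend exponentially to those of (44). Levinson's theorem [17] states that an integrable perturbation of a constant linear system with distinct real exponents has a basis of solutions asymptotic to the unperturbed ones. Hence

$$\psi\simeq\psi_0R^\gamma,\qquad \psi_w\simeq-\gamma\psi,\qquad \psi_0\neq0 ,$$

and so $d\theta/da\simeq(1+\gamma)\psi$.

The other transverse vector is $e_1=e_\theta\cos\chi+e_a\sin\chi$, with $\chi\simeq-(1+\gamma)\psi$. By (39) and (40),

$$\begin{aligned}A_{11}&=-(\mathcal E_{\theta\theta}-\mathcal E_{\phi\phi})-\sin^2\!\chi\,(\mathcal E_{aa}-\mathcal E_{\theta\theta})-\sin2\chi\;\mathcal E_{a\theta}\\
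&\simeq\frac{\gamma}{4s^2}\left[(1-\gamma^2)\psi^2+3(1-\gamma)\chi^2+2(1-\gamma^2)\chi\psi\right]\simeq\frac{\gamma(1-\gamma^2)(2+\gamma)}{4s^2}\,\psi^2 .\end{aligned}$$

Since $\psi^2$ is asymptotic to a positive multiple of $s^\gamma$, this is (7).
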